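\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,url}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\newtheorem{PropIntro}[ThmIntro]{Proposition}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Isom}{\textnormal{Isom}}
\newcommand{\Diam}{\textnormal{Diam}}
\newcommand{\Ad}{\textnormal{Ad}}
\newcommand{\ad}{\textnormal{ad}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bpr}{\noindent \textbf{Proof}: ~}
\newcommand{\epr}{~$\blacksquare$\medskip}

\title{A short proof of quantitative property~A for homogeneous
Riemannian manifolds}
\author{Claude}
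\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract}
Tessera proved that a homogeneous Riemannian manifold has Property~A
with a linear profile in every $L^p$, and that it has Equivariant
Property~A exactly when its isometry group is amenable. We give a short
proof that uses only textbook facts. It rests on a construction of
controlled F\o lner sets in solvable Lie groups from images of fixed
balls in free nilpotent groups. Neither the exponential radical nor any
estimate of growth or of subgroup distortion is needed. The known bounds
on $L^p$-distortion and $L^p$-compression follow.
\medskip

\noindent {\sl Mathematics Subject Classification:} Primary 51F99;
Secondary 22E25, 43A07.

\noindent {\sl Key words and Phrases:} Property~A, F\o lner sets,
solvable Lie groups, uniform embeddings, finite metric spaces.
\end{abstract}

\tableofcontents

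\section{Introduction}

Yu's Property~A \cite{Yu} is a F\o lner-type condition under which a
metric space embeds uniformly into a Hilbert space. In \cite{T2},
Tessera made it quantitative, and proved that homogeneous Riemannian
manifolds satisfy the strongest possible version of it. The difficult
part of that proof is imported from \cite{T1}. In this paper we prove
the whole theorem directly.

We fix some notation. Throughout, $X$ is a connected Riemannian manifold
on which $G=\Isom(X)$ acts transitively, $d$ is its distance, $\mu$ its
Riemannian measure, and $o$ a base point. Balls $B(x,r)$ are closed and
their volume is written $V(r)$. The letter $\lambda$ denotes a left Haar
measure. For a subset $T$ of a group, $T^n$ is the set of products of
$n$ elements of $T$.

\subsection*{Quantitative Property~A and equivariance}

\begin{defn}\label{admdef}
Let $c,t>0$ and $1\leq p<\infty$. A family $(\psi_x)_{x\in X}$ in
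$L^p(X)$ is \emph{$(c,p)$-admissible at scale $t$} if, for all
$x,x'\in X$,
\begin{itemize}
\item[(i)] $\|\psi_x\|_p\geq ct$;
\item[(ii)] $\|\psi_x-\psi_{x'}\|_p\leq d(x,x')$;
\item[(iii)] $\psi_x$ vanishes outside $B(x,t)$.
\end{itemize}
A family is \emph{$H$-equivariant}, for a subgroup $H$ of $G$, if
$\psi_{hx}(hy)=\psi_x(y)$ for all $h\in H$ and $x,y\in X$.
\end{defn}

In the language of \cite{T2}, Property $A(J,p)$ with $J(t)=ct$ asks for
an admissible family at every integer scale. \emph{Equivariant
Property~A} asks for $G$-equivariant families of probability densities
$\psi_{n,x}$, supported in $B(x,n)$, such that
$\|\psi_{n,x}-\psi_{n,x'}\|_1\to 0$ as $n\to\infty$, uniformly on
$\{d(x,x')\leq r\}$ for each $r$. Here is the theorem of
\cite[Section~5.2]{T2}.

\begin{ThmIntro}\label{main}\textnormal{(see Section~\ref{proofsection})}
Let $X$ be a homogeneous Riemannian manifold.
\begin{enumerate}
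\item There is $c>0$, depending only on $X$, such that $X$ has Property
$A(J,p)$ with $J(t)=ct$ for all $1\leq p<\infty$. In fact,
$(c,p)$-admissible families exist at every real scale $t>0$.
\item $X$ has Equivariant Property~A if and only if $\Isom(X)$ is
amenable. In that case the families above can be chosen
$\Isom(X)$-equivariant.
\end{enumerate}
\end{ThmIntro}

\subsection*{$L^p$-distortion and $L^p$-compression}

Write $c_p(Y)$ for the least distortion of an embedding of $Y$ into an
$L^p$-space. The first item below is the main distortion bound of
\cite{T2}. Its optimality is a separate matter, which we do not revisit.

\begin{CorIntro}\label{cor}\textnormal{(see Section~\ref{embsection})}
Let $X$ and $c$ be as in Theorem~\ref{main}, and let $1\leq p<\infty$.
\begin{enumerate}
\item If $Y\subset X$ is finite, with at least two points and all mutual
distances at least $1$, then
$$c_p(Y)\leq \frac{4}{c}\,\bigl(3+\log_2\Diam(Y)\bigr)^{1/p}.$$
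\item If $f:\R_+\to\R_+$ is non-decreasing and
$\int_1^\infty (f(t)/t)^p\,dt/t<\infty$, there is a Lipschitz map $\Phi$
from $X$ to an $L^p$-space with
$\|\Phi(x)-\Phi(y)\|_p\geq cf(d(x,y)/4)$ whenever $d(x,y)>2$.
\end{enumerate}
\end{CorIntro}

\subsection*{Controlled F\o lner sets and earlier proofs}

\begin{defn}\label{folnerdef}
A locally compact group $H$ has \emph{controlled F\o lner sets} if there
are a compact neighbourhood $T$ of $1$ with $\bigcup_n T^n=H$ and an
integer $C$ such that, for every $n\geq 1$, some compact set $F$
satisfies
$$T\subset F\subset T^{Cn}\qquad\text{and}\qquad
\lambda(T^nF)\leq C\lambda(F).$$
\end{defn}

This is a variant of the controlled F\o lner pairs of \cite{T1}. The
substance of Theorem~\ref{main} lies in the next statement.

\begin{PropIntro}\label{folnerintro}\textnormal{(see Proposition~\ref{folner})}
Let $H$ be a solvable Lie group, generated by its identity component and
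finitely many central elements. Then $H$ has controlled F\o lner sets.
\end{PropIntro}

The earlier proofs that we know all locate a nilpotent normal subgroup
that is exponentially distorted, and then analyse it.
\begin{itemize}
\item The F\o lner pairs of \cite{T1} come from the exponential radical
and the distortion estimate of Guivarc'h \cite{Gu} and Osin \cite{O}.
\item Higes and Peng \cite{HP} show that connected Lie groups have finite
Assouad--Nagata dimension, which gives another route to such embeddings
(see \cite{Gal}). They combine Osin's estimate with the geometry of
groups of polynomial growth and a Hurewicz-type theorem.
\item Cornulier and Tessera \cite{CT} obtain strong controlled F\o lner
sets in a class containing the triangulable groups. That class is
defined by means of bounded products of contracted subsets of a
unipotent normal subgroup.
\item The closest work is that of Hebisch \cite{He}, on
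Calder\'on--Zygmund decompositions. He uses a Cartan subgroup, and he
obtains uniform doubling in nilpotent groups by lifting to a free
nilpotent group (see also \cite{EGS}). His bound on the diameter of the
sets again comes from exponential distortion.
\end{itemize}

We keep the product shape of these sets, as well as the Cartan subgroup
and the lifting. What we believe to be new is that \emph{the lifting
also bounds the diameter}, so that distortion never has to be studied.
The reason is that in a nilpotent Lie group, $n$ steps taken from an
arbitrary set of directions can be replaced by boundedly many steps in
the same set of directions, each at most $n$ times longer
(Lemma~\ref{nilp}). We apply this to directions that are conjugates of
unit vectors by elements of length $O(n)$. A long step in such a
direction still has length $O(n)$, since the conjugating element is paid
for only at its two ends.

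The lemma uses a basis of maximal determinant, a device that goes back
to Auerbach and is familiar from \cite{NSW}. Compactness in a free
nilpotent group is used to get uniform constants in
\cite[Section~4]{TT}. Our argument also needs no reduction to simply
connected or triangulable groups, and no invariance of Property $A(J,p)$
under quasi-isometry.

\subsection*{Organization of the paper}

\begin{itemize}
\item Section~\ref{prelim} lists the classical facts that we use, and
finds a solvable group acting cocompactly on $X$.
\item Section~\ref{folnersection} contains the new argument, namely the
proof of Proposition~\ref{folnerintro}.
\item In Section~\ref{Asection}, we turn F\o lner sets into admissible
families and deal with equivariance.
\item Theorem~\ref{main} and Corollary~\ref{cor} are deduced in
Section~\ref{appsection}.
\end{itemize}

\section{Some preliminaries about isometry groups}\label{prelim}

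We quote the following facts.
\begin{itemize}
\item[(F1)] $X$ is complete, $G$ is a Lie group acting properly on $X$,
and its identity component $G^\circ$ is transitive \cite{KN}.
\item[(F2)] A connected Lie group is the product of a connected
semisimple subgroup and its radical. A connected semisimple Lie group
with a faithful finite-dimensional representation has finite centre. It
is then the product of a compact subgroup and a connected solvable
subgroup, by the Iwasawa decomposition \cite{Kn}.
\item[(F3)] If $\hh$ is a solvable Lie algebra, then $[\hh,\hh]$ is
nilpotent, and $\hh=\qq+[\hh,\hh]$ for some nilpotent subalgebra $\qq$.
Indeed, the generalized kernel $\qq$ of $\ad\,Y$ is nilpotent when $Y$ is
regular \cite[Chapter~VII]{Bo}, and its Fitting complement lies in the
image of $\ad\,Y$.
\item[(F4)] An amenable locally compact group preserves a probability
measure on every nonempty compact space on which it acts continuously. A
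locally compact group is amenable if it carries probability densities
$f_n$ with $\|f_n(h^{-1}\cdot)-f_n\|_1\to 0$ uniformly for $h$ in compact
sets \cite[Appendix~G]{BHV}.
\end{itemize}

Let $H$ be a closed subgroup of $G$. The sets
$$H_r=\{g\in H:\ d(o,go)\leq r\}$$
are compact and symmetric, and $H_rH_{r'}\subset H_{r+r'}$. We call $H$
\emph{cocompact} if $X=H\cdot B(o,D)$ for some $D\geq 1$. In that case
$G/H$ is compact, being the image of $G_D$, and
\begin{equation}\label{milnor}
H_j\subset (H_{2D+1})^j\qquad\text{for all integers } j\geq 1.
\end{equation}
This is the \v{S}varc--Milnor argument: cut a geodesic from $o$ to $go$
into $j$ pieces of length at most $1$, and move each interior cut point
by at most $D$ to a point of $Ho$.

\begin{lem}\label{structure}
$G$ has a closed cocompact solvable subgroup $H$ that is generated by
$H^\circ$ and finitely many central elements.\footnote{In \cite{T2} this
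subgroup is taken connected, which is not possible in general, as the
universal cover of $\textnormal{SL}_2(\R)$ shows. Allowing central
generators costs very little.}
\end{lem}

\bpr Let $Z$ be the centre of $G^\circ$. The adjoint representation is
faithful on $G^\circ/Z$. So (F2) gives $G^\circ/Z=KS_1R$, with $K$
compact, $S_1$ connected solvable and $R$ the radical. The closure $S$ of
$S_1R$ is a connected solvable group. Its preimage $H$ in $G^\circ$ is
closed and solvable, and it is cocompact because $G^\circ/H$ is compact.
As $S$ is connected, $H^\circ$ maps onto $S$, so $H=ZH^\circ$. By
(\ref{milnor}), $H$ is compactly generated. Hence the discrete group
$H/H^\circ$ has finitely many generators, which can be lifted to
$Z$.\epr

\section{Controlled F\o lner sets}\label{folnersection}

\subsection{A uniform lemma for nilpotent groups}

The set $\Omega$ below is not assumed convex, and the constant $m$ does
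not depend on it.

\begin{lem}\label{nilp}
For every $s$ there is an integer $m\geq 1$ with the following property.
Let $N$ be a connected nilpotent Lie group of dimension $s$, let $\Omega$
be a compact subset spanning its Lie algebra, with
$[-1,1]\Omega=\Omega$, and let $n\geq 1$. Then there is a compact
symmetric set $U\subset N$ such that
\begin{equation}\label{sandwich}
(\exp\Omega)^n\subset U\subset\bigl(\exp(n\Omega)\bigr)^m,
\end{equation}
and $U^2$ is covered by $m$ left translates of $U$, and also by $m$ right
translates of $U$.
\end{lem}

\bpr We may assume $s\geq 1$. Let $L$ be the simply connected Lie group
whose Lie algebra is free nilpotent of step $s$ on generators
$e_1,\ldots,e_s$. Give $L$ a left-invariant Riemannian metric with
$\|e_i\|=1$, and let $B$ be the closed ball of radius $s$ about $1$. It
is a compact symmetric neighbourhood of $1$. The compact symmetric set
$$\Sigma=\{\exp(te_i):\ |t|\leq 1,\ 1\leq i\leq s\}$$
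generates $L/[L,L]$, so it generates the nilpotent group $L$. By Baire's
theorem, some power of $\Sigma$ has nonempty interior. By compactness,
there is therefore $m$ such that $B\subset\Sigma^m$ and $B^2$ is covered
by $m$ left translates of $B$. Taking inverses, $B^2$ is also covered by
$m$ right translates. So far everything depends on $s$ only.

Now choose $Y_1,\ldots,Y_s\in\Omega$ maximizing
$|\det(Y_1,\ldots,Y_s)|$. By Cramer's rule, every $Y\in\Omega$ can be
written $\sum t_iY_i$ with $|t_i|\leq 1$. Since $N$ has step at most $s$,
there is a morphism $\pi:L\to N$ whose differential sends $e_i$ to
$nY_i$. Put
$$U=\pi(B).$$
The coverings of $B^2$ project to coverings of $U^2$. We have
$\pi(\Sigma)\subset\exp(n\Omega)$, which gives the second inclusion in
(\ref{sandwich}). Finally, for $Y\in\Omega$, the element $\exp Y$ is the
image of $\exp(\frac1n\sum t_ie_i)$, which is at distance at most $s/n$
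from $1$. A product of $n$ such elements of $L$ lies in $B$, which gives
the first inclusion.\epr

\subsection{Solvable groups}

\begin{prop}\label{folner}
Let $H$ be a solvable Lie group, generated by $H^\circ$ and central
elements $z_1,\ldots,z_k$. Then $H$ has controlled F\o lner sets.
\end{prop}

\bpr Write the Lie algebra of $H$ as $\hh=\qq+\nn$, with
$\nn=[\hh,\hh]$, as in (F3). Let $Q$ and $N$ be the corresponding
connected nilpotent groups, with their own Lie topologies; they need not
be closed in $H$. Let $m$ be a constant of Lemma~\ref{nilp} valid for
both. Fix closed Euclidean unit balls $b_Q\subset\qq$ and
$b_N\subset\nn$, and put
$$T_Z=\{z_1^{a_1}\cdots z_k^{a_k}:\ a_i\in\{-1,0,1\}\},\qquad
T_Q=\exp b_Q,\qquad T_N=\exp b_N.$$
Since $\hh=\qq+\nn$, the compact set $T=T_ZT_QT_N$ is a neighbourhood of
$1$, and $\bigcup_nT^n=H$.

Fix $n\geq 1$. Let $U\subset Q$ be given by Lemma~\ref{nilp} for $b_Q$.
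As $\nn$ is an ideal, we can apply the lemma again, in $N$, to
$$\Omega=\bigcup_{g\in U^2}\Ad(g^{-1})\,b_N.$$
Call the resulting set $W$, and define
$$F=T_Z^n\,U\,W.$$
This is a compact set containing $T$.

\medskip
\noindent{\bf Diameter.} We have $U\subset(\exp(nb_Q))^m\subset T^{mn}$.
An element of $\exp(n\Omega)$ has the form $g^{-1}w^ng$, with $g\in U^2$
and $w\in T_N$, so it lies in $T^{5mn}$. Hence $W\subset T^{5m^2n}$ and
$F\subset T^{7m^2n}$.

\medskip
\noindent{\bf Measure.} Let $u_1,\ldots,u_n\in T_Q$, let
$w_1,\ldots,w_n\in T_N$, and let $u\in U$. For $0\leq i\leq n$, the
element $g_i=u_{i+1}\cdots u_nu$ lies in $T_Q^nU\subset U^2$. Therefore
$$u_1w_1\cdots u_nw_n\,u
=g_0\,(g_1^{-1}w_1g_1)\cdots(g_n^{-1}w_ng_n)
\in U^2(\exp\Omega)^n\subset U^2W.$$
As $T_Z$ is central, this shows that
$$T^nF\subset T_Z^{2n}\,U^2\,W^2.$$
Cover $T_Z^{2n}$ by $2^k$ translates of $T_Z^n$, cover $U^2$ by $m$ left
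translates of $U$, and cover $W^2$ by $m$ right translates of $W$. Then
$T^nF$ is covered by $2^km^2$ sets $aFb$, with $a\in H$ and $b\in N$. The
modular function of $H$ is trivial on $N$, because its differential
vanishes on $[\hh,\hh]$. So $\lambda(aFb)=\lambda(F)$, and
$\lambda(T^nF)\leq 2^km^2\lambda(F)$.\epr

\begin{rem}
In the affine group of the line, $W$ is an interval of translations whose
length is exponential in $n$. In a nilpotent group, its size is
polynomial in $n$. The proof does not distinguish these cases, since it
never measures $W$.
\end{rem}

\section{From F\o lner sets to Property~A}\label{Asection}

All the families that we construct are bounded non-negative Borel
functions of $(x,y)$. We use the following observation twice. If
$(\Theta,\nu)$ is a $\sigma$-finite measure space and
$\theta\in L^p(\Theta\times X)$, put
$M\theta(y)=\|\theta(\cdot,y)\|_{L^p(\Theta)}$. By Fubini's theorem and
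the triangle inequality,
\begin{equation}\label{M}
\|M\theta\|_p=\|\theta\|_p\qquad\text{and}\qquad
\|M\theta-M\theta'\|_p\leq\|\theta-\theta'\|_p.
\end{equation}

\subsection{Construction of admissible families}

\begin{prop}\label{family}
Let $H$ be a closed cocompact subgroup of $G$ with controlled F\o lner
sets. There is $c>0$ such that, for all $t>0$ and $1\leq p<\infty$, some
$H$-equivariant family is $(c,p)$-admissible at scale $t$.
\end{prop}

\bpr Let $D\geq 1$ satisfy $X=H\cdot B(o,D)$, and let $T$ and $C$ be as
in Definition~\ref{folnerdef}. By compactness, there is an integer $\ell$
with $T\subset H_\ell$ and $H_{2D+1}\subset T^\ell$. Given $r\geq 1$,
take the set $F$ for $n=\ell\lceil 3r\rceil\leq 4\ell r$. By
(\ref{milnor}) we have $H_{3r}\subset T^n$. So, with $C'=4\ell^2C$,
\begin{equation}\label{metricF}
F\subset H_{C'r}\qquad\text{and}\qquad
\lambda(H_{3r}F)\leq C'\lambda(F).
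\end{equation}

Suppose first that $t\geq t_0=(C'+3)D$, and put $r=t/(C'+3)\geq D$. Take
$F$ as in (\ref{metricF}) and normalize $\lambda$ so that
$\lambda(F)=1$. For $x\in X$ and $g\in H$, define
$$\varphi_x(g)=\bigl(2r-d(x,gF^{-1}o)\bigr)_+.$$
Choose $h\in H$ with $d(x,ho)\leq r$. If $g\in hF$, then
$ho\in gF^{-1}o$, so $\varphi_x(g)\geq r$. If $\varphi_x(g)>0$, then
$d(x,gf^{-1}o)<2r$ for some $f\in F$, and consequently
$$g\in hH_{3r}F\qquad\text{and}\qquad d(x,go)\leq (C'+2)r.$$
Thus $\varphi_x$ vanishes outside a set of measure at most $C'$. Since
$\varphi_x(g)$ is $1$-Lipschitz in $x$, we obtain, in $L^p(H)$,
$$\|\varphi_x\|_p\geq r,\qquad
\|\varphi_x-\varphi_{x'}\|_p\leq(2C')^{1/p}d(x,x')\leq 2C'd(x,x').$$
To move these functions to $X$, take $\Theta=H$ and set
$$\psi_x=M\theta_x,\qquad\text{where}\quad
\theta_x(g,y)=\frac{\varphi_x(g)\,1_{B(go,1)}(y)}{2C'\,V(1)^{1/p}}.$$
By (\ref{M}), the family $(\psi_x)$ satisfies (ii), and
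$$\|\psi_x\|_p\geq\frac{r}{2C'}=\frac{t}{2C'(C'+3)}.$$
It satisfies (iii) because $(C'+2)r+1\leq t$. It is $H$-equivariant
because $\theta_{\gamma x}(\gamma g,\gamma y)=\theta_x(g,y)$ for all
$\gamma\in H$.

For $t<t_0$, take $\psi_x(y)=(2V(t))^{-1/p}\,(t-d(x,y))_+$. This family
is equivariant and satisfies (ii) and (iii). Moreover,
$$\|\psi_x\|_p\geq\frac t2\left(\frac{V(t/2)}{2V(t)}\right)^{1/p}
\geq\frac{V(t/2)}{4V(t)}\,t.$$
The last ratio has a positive limit as $t\to 0$, so it is bounded away
from $0$ on $(0,t_0)$. In both ranges the constant is independent of
$p$.\epr

\subsection{Equivariant Property~A}

The next two propositions are the usual averaging and lifting arguments;
compare \cite[Sections~3.1 and~5.2]{T2}.

\begin{prop}\label{average}
If $G$ is amenable, the families in Proposition~\ref{family} can be
chosen $G$-equivariant, with the same constant $c$.
\end{prop}

\bpr By (F4), the compact space $\Theta=G/H$ carries a $G$-invariant
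probability measure $\nu$. Let $(\psi_x)$ be a family given by
Proposition~\ref{family}. By $H$-equivariance, the function
$$\theta_x(gH,y)=\psi_{g^{-1}x}(g^{-1}y)$$
is well defined. For each fixed $gH$, it is a $(c,p)$-admissible family
at scale $t$. By (\ref{M}), so is $(M\theta_x)_{x\in X}$. This family is
$G$-equivariant because $\nu$ is invariant.\epr

\begin{prop}\label{converse}
If $X$ has Equivariant Property~A, then $G$ is amenable.
\end{prop}

\bpr The image of the Haar measure of $G$ under $g\mapsto go$ is an
invariant Radon measure on $X$, so we may normalize it to be $\mu$. Then
$f_n(g)=\psi_{n,o}(go)$ is a probability density on $G$. By equivariance,
$f_n(h^{-1}g)=\psi_{n,ho}(go)$, so
$$\|f_n(h^{-1}\cdot)-f_n\|_1=\|\psi_{n,ho}-\psi_{n,o}\|_1.$$
This tends to $0$ uniformly for $h$ in compact sets, and (F4)
applies.\epr

\section{Application to homogeneous Riemannian manifolds}\label{appsection}

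\subsection{Proof of Theorem~\ref{main}}\label{proofsection}

The subgroup $H$ of Lemma~\ref{structure} has controlled F\o lner sets by
Proposition~\ref{folner}. Proposition~\ref{family} then gives the first
assertion.

If $G$ is amenable, Proposition~\ref{average} makes the families
$G$-equivariant. Take $p=1$ and $t=n$. By equivariance, the non-negative
functions $\psi_x$ all have the same norm, which is at least $cn$.
Dividing by this norm gives probability densities with
$\|\psi_{n,x}-\psi_{n,x'}\|_1\leq d(x,x')/(cn)$. So $X$ has Equivariant
Property~A. The converse is Proposition~\ref{converse}.\epr

\subsection{Proof of Corollary~\ref{cor}}\label{embsection}

We sum over dyadic scales, as in \cite[Section~4.1]{T2}. Let $(\psi^k_x)$
be $(c,p)$-admissible at scale $2^k$. If $2^{k+1}<d(x,y)\leq 2^{k+2}$,
then $\psi^k_x$ and $\psi^k_y$ have disjoint supports, so
\begin{equation}\label{sep}
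\|\psi^k_x-\psi^k_y\|_p\geq c\,2^k\geq c\,d(x,y)/4.
\end{equation}

For the first assertion, send $x\in Y$ to the $\ell^p$-direct sum of the
$\psi^k_x$ over the integers $k$ with $-2\leq k\leq\log_2\Diam(Y)$. This
map is $(3+\log_2\Diam(Y))^{1/p}$-Lipschitz, and (\ref{sep}) applies to
every pair of distinct points of $Y$ for some $k$ in this range.

For the second, let $\Phi(x)$ be the $\ell^p$-direct sum of the functions
$2^{-k}f(2^k)(\psi^k_x-\psi^k_o)$ over $k\geq 0$. The hypothesis on $f$
gives $\sum_k(2^{-k}f(2^k))^p<\infty$, so $\Phi$ is well defined and
Lipschitz. If $d(x,y)>2$, then (\ref{sep}) holds for some $k\geq 0$, and
$\|\Phi(x)-\Phi(y)\|_p\geq cf(2^k)\geq cf(d(x,y)/4)$.\epr

\end{document}
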